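# The isotropic Darboux wreath on arbitrary meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Pottmann showed that an infinitesimal isometry of a smooth surface in isotropic 3-space generates a closed "Darboux wreath" of six surfaces. They obtained a discrete wreath for quadrilateral nets with planar faces and asked for a general discrete theory. We prove the wreath theorem for simply connected meshes of arbitrary combinatorics, with skew faces allowed. We then prove that every regular smooth wreath, in any parametrization and for either sign of the curvature, is a limit of exact wreaths of triangle meshes, with any prescribed number of derivatives. Finally, every isotropic wreath, smooth or discrete, is a two-to-one limit of Euclidean wreaths of twelve surfaces.

## 1. Known results and what is new

For $a,b\in\mathbb R^2$ put $Ja=(-a_2,a_1)$ and $[a,b]=Ja\cdot b=\det(a,b)$. A closed polygon $(q_i)$ has signed area $\frac12\sum[q_i,q_{i+1}]$. A point of isotropic space $I^3$ is a pair $(q,t)\in\mathbb R^2\times\mathbb R$ with *top view* $q$. The metric duality $\nu$ exchanges this point with the plane
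$$\nu(q,t)=\{(x,z):z=t+[q,x]\}.$$
We call $q$ the *slope* of this plane.

Let $F=(x,z(x))$ be a surface with velocity diagram $V=(Jx,n(x))$, so that $z_{11}n_{22}-2z_{12}n_{12}+z_{22}n_{11}=0$. The main theorem of Müller and Pottmann [MP, §5] states that repeatedly forming rotation and translation diagrams closes up after six surfaces. In their "Darboux wreath II", with $L(x_1,x_2,z)=(x_2,-x_1,-z)$, these are
$$S_0=F,\quad T_0=LV,\quad S_1=\bar B,\quad T_1=LB,\quad S_2=\bar C,\quad T_2=LC.$$
Write $S_k=(p_k,s_k)$ and $T_k=(p_k,t_k)$ for $k\in\mathbb Z/3$. Then $p_0=x$, $p_1=-J\nabla z$, $p_2=J\nabla n$, and their formulas read
$$t_{k+1}-s_k=[p_k,p_{k+1}],\qquad ds_k=[p_{k+1},dp_k],\qquad dt_{k+1}=[p_k,dp_{k+1}].\tag{1}$$
Given the first equation, the other two are equivalent. Differentiating once more gives
$$m(p_k,p_{k+1})=0,\qquad\text{where } m(a,b)=[\partial_1a,\partial_2b]-[\partial_2a,\partial_1b].\tag{2}$$
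We call any $C^\infty$ solution of (1) a *smooth wreath*. It is *regular* if all $p_k$ are immersions, that is, if all six surfaces are admissible in the sense of [MP].

**Previous discrete results.** In [MP, §7] the wreath is constructed for $\mathbb Z^2$-nets with planar faces, which discretize conjugate parametrizations. For skew faces the velocity and translation diagrams are constructed, but not the wreath. Pirahmad, Pottmann and Skopenkov [PPS] characterize infinitesimal and finite isotropic flexibility, again for quadrilateral nets with planar faces. A general discrete theory with the complete set of diagrams is posed as an open problem in [MP, §8(ii)].

The Euclidean wreath of twelve surfaces is due to Darboux [Da]. Sauer [Sa] studied its diagrams for special quadrilateral nets. Sévennec [Se] explained it by triality, which suggested the threefold symmetry used below. Zierau's thesis [Zi] discretizes the Euclidean wreath. I have not had access to its full text, and I claim no priority for discrete Euclidean wreaths as such.

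**New results.**

- Theorem A proves the isotropic wreath theorem without the restrictions to quadrilaterals and to planar faces. It also describes all discrete wreaths.
- Theorem B shows that this discrete theory recovers every regular smooth wreath, with no condition on the parametrization. Corollary D is the Euclidean consequence.
- Theorem C obtains the six isotropic surfaces from Darboux's twelve, which merge in pairs. In [MP, §4.5] four isotropic diagrams are derived from Euclidean ones by a different construction.

The classification of finitely flexible skew nets is not addressed here.

## 2. Definitions and statements

### Meshes

A *mesh* is a locally finite cell decomposition of an oriented surface, with digons allowed. It is *checkered* if its faces are black and white and every edge separates the two colours. For now the surface has no boundary. There are two main examples.

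1. The triangular lattice, with alternate triangles black and white.
2. An **arbitrary** mesh $N$, with all its faces black and every edge doubled into a white digon.

Given a checkered mesh $M$, put a node in each face and join it to the corners of that face. Then replace each edge of $M$ by its dual edge. This gives a triangulation $\Delta$ whose nodes have *type* $0$ (vertices of $M$), $1$ (white faces) or $2$ (black faces). Each triangle has one node of each type. We write $a\to b$ if $a,b$ are adjacent and $\operatorname{type}b=\operatorname{type}a+1$ modulo $3$. The *link* of a node is the cycle of its neighbours.

The triangulation carries three checkered meshes $M_0=M$, $M_1$, $M_2$, which form a trinity in the sense of Tutte [Tu]. The vertices of $M_k$ are the nodes of type $k$. Its white faces are the nodes of type $k+1$, and its black faces are those of type $k-1$. Its edges cross the edges of $\Delta$ that have no endpoint of type $k$.

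In Example 1 all three meshes are triangular lattices. In Example 2, $M_1$ is the medial mesh of $N$, and $M_2$ is the dual of $N$ with doubled edges.

### Isotropic isometries

A top view $p$ of the vertices of $M$ is *regular* if all edge vectors are nonzero and the two edge vectors at each corner are independent, except in digons.

Given heights $s$ on the vertices, each corner at a vertex $v$ then lies in a non-vertical plane. The *curvature* $K_v(s)$ is the signed area of the polygon formed by the slopes of these planes. At a digon the plane is not unique. This does not affect $K_v$, because the slopes of all planes through a given edge lie on one line. Thus $K_v$ is a quadratic form in $s$. For quadrilateral nets with planar faces it is the curvature of [PPS].

Two height functions are *isometric* if they have the same curvatures and their difference is an affine function of $p$ on each black face.

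A *net* is a map $S=(p,s)$ on the vertices, together with a non-vertical plane through the vertices of each white face. Black faces may be skew. An *infinitesimal isometry* of $S$ is a vertical velocity $t$ on the vertices, together with an affine function interpolating $t$ on each black face, such that
$$K'_v(s;t):=\tfrac{d}{d\tau}\big|_{\tau=0}K_v(s+\tau t)=0\qquad\text{for all }v.$$
In both examples, planarity of the white faces imposes no restriction. In Example 2 with $N=\mathbb Z^2$, this is the definition of [MP, §7.1], including the case of skew faces.

The three diagrams are defined as in the smooth case.

- The *velocity diagram* is $T=(p,t)$.
- The *translation diagram* assigns to each black face the $\nu$-dual of the graph of its affine function.
- A *rotation diagram* has the same top view as the translation diagram, and its vertices around each white face lie in a plane parallel to that face of $S$.

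**Definition.** A *discrete wreath* is a map $(p,s,t)$ from the nodes of $\Delta$ to $\mathbb R^2\times\mathbb R\times\mathbb R$ with
$$t_b-s_a=[p_a,p_b]\qquad\text{whenever }a\to b.\tag{3}$$
Its six members $S_k,T_k$ are the restrictions of $S=(p,s)$ and $T=(p,t)$ to the vertices of $M_k$.

**Theorem A.** *Let $M$ be a simply connected checkered mesh.*

*(a) A map $p$ from the nodes of $\Delta$ to $\mathbb R^2$ is the top view of a discrete wreath if and only if the link of every node has signed area zero. The heights are then unique up to three additive constants.*

*(b) Every discrete wreath has the following properties for each $k$.*

1. *$S_k$ and $T_{k+1}$ are metric duals: the white face $w$ of $S_k$ lies in $\nu(T(w))$, and the black face $v$ of $T_{k+1}$ lies in $\nu(S(v))$. For $v\to w$, the segment $S(v)T(w)$ lies in both planes (the Weingarten property).*
2. *The faces of $S_k$ and $T_{k-1}$ at a node of type $k+1$ are parallel.*
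3. *If $p$ is regular on $M_k$, then $T_k$ is an infinitesimal isometry of $S_k$, with translation diagram $S_{k-1}$ and rotation diagram $T_{k-1}$. With the colours exchanged, $S_k$ is an infinitesimal isometry of $T_k$. The heights $s+t$ and $s-t$ on $M_k$ are isometric.*

*(c) Every infinitesimal isometry of a net on $M$ with regular top view is, together with its face planes, the pair $(S_0,T_0)$ of a discrete wreath. The wreath is unique up to a common vertical translation of $S_1$ and $T_2$.*

So the diagrams always exist, and their construction closes after three steps and six nets.

### Approximation

Identify $\mathbb R^2$ with $\mathbb C$, and put $\zeta=e^{2\pi i/3}$ and $\Lambda=\mathbb Z[\zeta]$. Take $\Delta=h\Lambda$, where $h(\alpha+\beta\zeta)$ has type $\alpha+\beta$ modulo $3$. Then $x\to x+h\zeta^j$, and the edges of each $M_k$ are the vectors $\pm hd_j$, where
$$d_j=\zeta^{j+1}-\zeta^{j+2}=\sqrt3\,J\zeta^j,\qquad j\in\mathbb Z/3.$$
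A family of functions on the nodes of one type is called $O_r(h)$ if all its difference quotients of orders $0,\dots,r$ along these edges are uniformly $O(h)$.

**Theorem B.** *Let $(p_k,s_k,t_k)$ be a regular smooth wreath on a simply connected domain $\Omega\subset\mathbb R^2$. Let $D\subset\Omega$ be compact and let $r\ge1$. For all small $h>0$ there is a discrete wreath $(p^h,s^h,t^h)$ on $h\Lambda\cap D$ such that*
$$(p^h,s^h,t^h)-(p_k,s_k,t_k)=O_r(h)\quad\text{on the nodes of type }k,\qquad k=0,1,2.$$
*Instead of regularity, it suffices that two of the $p_k$ are immersions with the same orientation.*

### Euclidean wreaths

A *Euclidean wreath* on $\Delta$ is a $6$-periodic sequence of pairs $(f_k,g_k)$ of maps from the nodes of type $k$ modulo $3$ to $\mathbb R^3$, such that
$$g_{k+1}(b)=f_k(a)+g_k(a)\times f_{k+1}(b)\quad(a\to b),\qquad g_{k-1}(u)\cdot f_{k+1}(w)=-1\quad(w\to u).\tag{4}$$
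The first equation says that the velocity field $g_{k+1}$ moves each black face $a$ of $f_{k+1}$ rigidly, with rotation $g_k(a)$ and translation $f_k(a)$. The second is Darboux's polarity.

A *smooth Euclidean wreath* satisfies (4) at equal parameter values, together with $dg_{k+1}=g_k\times df_{k+1}$. Its members are Darboux's twelve surfaces; see [Se].

For $\varepsilon>0$ define affine maps
$$R_k(x,z)=(\varepsilon x,\ 1+\varepsilon^2z)\quad(k\text{ even}),\qquad R_k(x,z)=(\varepsilon Jx,\ -1+\varepsilon^2z)\quad(k\text{ odd}).$$

**Theorem C.** *Let $(S_k,T_k)$ be a discrete or smooth wreath on a simply connected mesh or domain. On every compact part there are, for small $\varepsilon>0$, Euclidean wreaths $(f_k^\varepsilon,g_k^\varepsilon)$, rational in $\varepsilon$, such that*
$$R_k^{-1}f_k^\varepsilon=S_k+O(\varepsilon^2),\qquad R_{k+1}^{-1}g_k^\varepsilon=T_k+O(\varepsilon^2)\qquad(k\in\mathbb Z/6).\tag{5}$$

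Thus opposite members of the Euclidean wreath, with indices $k$ and $k+3$, converge to the same isotropic surface.

## 3. Proof of Theorem A

Fix a regular top view, functions $s,t$ on the vertices, and a vertex $v$. Number the corners at $v$ counterclockwise, with the white corners odd. Let $v_i$ be the other end of the edge between corners $i$ and $i+1$, and put $e_i=p_{v_i}-p_v$.

Let $P_i$ and $Q_i$ be slopes of planes through the $i$-th corners of $(p,s)$ and $(p,t)$. Consecutive planes share an edge, so
$$P_{i+1}-P_i=\omega_ie_i,\qquad [Q_i,e_i]=[Q_{i+1},e_i]=t_{v_i}-t_v\tag{6}$$
for some numbers $\omega_i$. On a triangle mesh these are Maxwell's edge stresses.

**Lemma 1.**
$$K'_v(s;t)=\sum_i\omega_i(t_{v_i}-t_v)=\sum_{i\text{ odd}}[P_i,Q_{i+1}-Q_{i-1}].$$
*The last sum is twice the area of the polygon $P_1,Q_2,P_3,Q_4,\dots$*

*Proof.* The slopes for $s+\tau t$ can be taken to be $P_i+\tau Q_i$. Hence
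$$2K'_v=\sum_i\big([P_i,Q_{i+1}]+[Q_i,P_{i+1}]\big)=\sum_i[Q_i+Q_{i+1},P_{i+1}-P_i].$$
With (6), this gives the first formula.

Put $X_i=[P_i,Q_{i+1}-Q_{i-1}]$. Reindexing the middle expression gives $2K'_v=\sum X_i$. By (6), both $P_{i+1}-P_i$ and $Q_{i+1}-Q_i$ are parallel to $e_i$. Since the number of corners is even,
$$0=\sum_i(-1)^i[P_{i+1}-P_i,Q_{i+1}-Q_i]=-\sum_i(-1)^iX_i.$$
So the odd and the even $X_i$ have the same sum, which must be $K'_v$. ∎

**Proof of (a).** Let $\Gamma_k$ be the subgraph of $\Delta$ on the nodes of types $k$ and $k+1$. It is connected, and its faces are bounded by the links of the nodes of type $k+2$.

Consider the function on $\Gamma_k$ that equals $s$ on type $k$ and $t$ on type $k+1$. By antisymmetry, (3) says that its increment from $a$ to $b$ is $[p_a,p_b]$, in whichever direction the edge is traversed. Around a face these increments add up to twice the area of the link. By simple connectivity, the function exists if and only if these areas vanish, and it is then unique up to a constant. The three graphs involve disjoint sets of unknowns, which proves (a).

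**Proof of (b).** For $v\to w$, equation (3) says that $S(v)\in\nu(T(w))$, and equally that $T(w)\in\nu(S(v))$. Every point also lies in its own dual plane. This proves 1.

At a node $w$ of type $k+1$, the faces of $S_k$ and $T_{k-1}$ lie in $\nu(T(w))$ and $\nu(S(w))$. Both planes have slope $p_w$. This proves 2.

For 3, apply Lemma 1 on $M_k$. By 1, we may take $P_i=p_w$ at a corner of a white face $w$, and $Q_i=p_u$ at a corner of a black face $u$. Therefore
$$K'_v(s;t)=2\operatorname{area}\big(p(\operatorname{link}v)\big),\tag{7}$$
which vanishes by (a). By 1, $t$ is affine on black faces and $s$ is affine on white faces. The statements about the diagrams follow from 1 and 2. Since $K_v$ is quadratic, we also have $K'_v(t;s)=K'_v(s;t)=0$ and $K_v(s+t)-K_v(s-t)=2K_v'(s;t)=0$.

**Proof of (c).** Write the plane of a white face $w$ as $\nu(p_w,t_w)$. Write the graph of the affine function on a black face $u$ as $\nu(p_u,s_u)$. This defines $p$ on all nodes, and (3) holds on $\Gamma_0$ and $\Gamma_2$.

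Lemma 1 again gives (7), so the links of all nodes of type $0$ have area zero. By the proof of (a), the equations on $\Gamma_1$ have a solution, unique up to one constant. This solution consists of the missing heights of $S_1$ and $T_2$. ∎

**Meshes with boundary.** If $M$ is a disc, only its interior edges have dual edges, and curvature is considered only at nodes with closed link. Parts (b) and (c) keep their proofs, because $\Gamma_1$ is the dual graph of $M$ and its bounded faces correspond to the interior vertices.

For a triangulated disc with regular top view, there is one linear condition on $t$ per interior vertex. Hence a non-affine infinitesimal isometry, and with it a wreath, exists as soon as there are at least four boundary vertices.

**The paratactic map.** The same argument gives a discrete form of Scheffers' theorem on the paratactic map; compare [MP, §3.2 and §8(iii)]. Take any $p$ on the nodes of $\Gamma_0$, and give each edge $v\to w$ the left and right images $E^\pm=p_v\pm p_w$. The edges around a node or a face of $\Gamma_0$ then give two polygons.

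Around a node, these polygons differ by a translation or a point reflection, so their areas agree. Around a face with top view $a_1,b_1,a_2,b_2,\dots$, expansion gives
$$\operatorname{area}(E^\pm)=\operatorname{area}(a_i)+\operatorname{area}(b_i)\pm2\operatorname{area}(a_1,b_1,a_2,b_2,\dots).$$
Hence $E^+\mapsto E^-$ preserves all these areas if and only if the $p_v$ and $p_w$ are the top views and slopes of a net.

## 4. Proof of Theorem B

On a negatively curved surface the equation of infinitesimal isometries is hyperbolic, and its Dirichlet problem is ill posed. We therefore solve the equation on a positively curved member of the wreath and obtain the other members from Theorem A.

The expansion in Step 4 is a device of Strang [St]. A discrete elliptic equation is also used to correct sampled meshes in [JRT], for a different problem.

Choose smoothly bounded open topological discs with $D\subset G_1\Subset G_2\Subset\Omega$. All constants below are independent of $h$.

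**Step 1: an elliptic member.** Two of the three nonvanishing Jacobians $\det dp_k$ have the same sign, and any two indices modulo $3$ are consecutive. After a cyclic shift of indices we may assume
$$\det dp_0\cdot\det dp_1>0.\tag{8}$$
Shifting the types only translates the lattice, whose position plays no role below. From now on we use only (8).

**Step 2: the discrete operator.** On the nodes of type $0$ put $p^h=p_0$ and $s^h=s_0$. This top view is regular for small $h$.

For a smooth function $\varphi$, let $\sigma_h\varphi(x)$ be the slope of the plane through the three points $(p_0,\varphi)(x+h\zeta^j)$. It solves the linear system
$$[\sigma_h\varphi,\delta_jp_0]=\delta_j\varphi\quad(j=1,2),\qquad \delta_j\psi=\frac{\psi(x+h\zeta^j)-\psi(x+h)}h.$$
The coefficients extend smoothly to $h=0$, where the system is nonsingular. So $\sigma_h\varphi(x)$ is smooth in $(x,h)$ for small $h$ of either sign, and $d\varphi=[\sigma_0\varphi,dp_0]$. By (1),
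$$\sigma_0s_0=p_1,\qquad \sigma_0t_0=p_2.$$
For the heights $\varphi$, a black triangle $u$ has slope $\sigma_h\varphi(u)$, and a white triangle $w$ has slope $\sigma_{-h}\varphi(w)$.

The weight (6) of an edge is the same at both of its ends, since both the edge vector and the order of the two faces are reversed. For the edge with midpoint $x$ and direction $d_j$, it is given by
$$\sigma_{-h}s_0\big(x-\tfrac h2\zeta^j\big)-\sigma_hs_0\big(x+\tfrac h2\zeta^j\big)=\omega_j(x,h)\Big(p_0\big(x+\tfrac h2d_j\big)-p_0\big(x-\tfrac h2d_j\big)\Big).$$
This defines $\omega_j$ for every $x$, by translating the lattice. The left side vanishes at $h=0$, and the vector on the right vanishes to exactly first order. Hence $\omega_j$ is smooth in $(x,h)$.

Put $\mathcal L_h\varphi(x)=h^{-2}K'_x(s_0;\varphi)$. The first formula of Lemma 1 gives
$$\mathcal L_h\varphi(x)=h^{-2}\sum_{j,\pm}\omega_j\big(x\pm\tfrac h2d_j,h\big)\big(\varphi(x\pm hd_j)-\varphi(x)\big).$$
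By Taylor's formula there are linear differential operators $\mathcal L^{(i)}$ with smooth coefficients such that, for smooth $\varphi$ and every $N$,
$$\mathcal L_h\varphi=\sum_{i=0}^Nh^i\mathcal L^{(i)}\varphi+O(h^{N+1})\tag{9}$$
locally uniformly. The leading operator is
$$\mathcal L^{(0)}\varphi=\operatorname{div}(W\nabla\varphi),\qquad W(x)=\sum_j\omega_j(x,0)\,d_jd_j^{\mathsf T}.$$

The second formula of Lemma 1 gives
$$h^2\mathcal L_h\varphi(x)=\sum_j\big[\sigma_{-h}s_0(x+h\zeta^j),\ \sigma_h\varphi(x-h\zeta^{j+2})-\sigma_h\varphi(x-h\zeta^{j+1})\big].$$
The second entries sum to zero, so we may subtract $\sigma_{-h}s_0(x)$ from each first entry. Divide by $h^2$ and let $h\to0$. Using $d_j=\sqrt3J\zeta^j$ and $\sum_j\zeta^j(\zeta^j)^{\mathsf T}=\frac32I$, we obtain
$$\mathcal L^{(0)}\varphi=\sum_j[\partial_{\zeta^j}p_1,\partial_{d_j}\sigma_0\varphi]=\tfrac{3\sqrt3}2\,m(p_1,\sigma_0\varphi).$$
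In particular $\mathcal L^{(0)}t_0=0$, by (2).

Now use $p_0$ as local coordinates, and let subscripts denote derivatives in these coordinates. With $z=s_0$ we have $p_1=-J\nabla z$ and $\sigma_0\varphi=-J\nabla\varphi$, so
$$m(p_1,\sigma_0\varphi)=\det dp_0\,(z_{11}\varphi_{22}-2z_{12}\varphi_{12}+z_{22}\varphi_{11}).$$
By (8), $\det(z_{ij})=\det dp_1/\det dp_0>0$. So $\mathcal L^{(0)}$ is elliptic. Equivalently, $W$ is definite, and its sign is constant on $\Omega$.

**Step 3: stability.** Let $Z_h$ be the set of nodes of type $0$ in $G_1$. Let $\rho$ be a function on the nodes of type $0$ that vanishes outside $Z_h$. By symmetry of the weights,
$$-h^2\sum_{Z_h}\rho\,\mathcal L_h\rho=\sum_{\text{edges }vv'}\omega_{vv'}(\rho_{v'}-\rho_v)^2.$$
Individual weights may have either sign, so we group the edges by white triangles. Each edge lies in exactly one of them.

On a white triangle $w$, the three differences of $\rho$ are $d_j\cdot\xi$ for some $\xi\in\mathbb R^2$. The triangle therefore contributes $\xi^{\mathsf T}W(w)\xi+O(h)|\xi|^2$. Since $W$ is uniformly definite on $\overline{G_2}$, for small $h$ we get
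$$h^2\Big|\sum_{Z_h}\rho\,\mathcal L_h\rho\Big|\ge c\sum_{vv'}(\rho_{v'}-\rho_v)^2\ge c'h^2\sum_{Z_h}\rho^2.$$
The last step is the discrete Poincaré inequality: on each lattice line in direction $d_0$, the support of $\rho$ lies within $O(1/h)$ consecutive nodes.

By Cauchy–Schwarz, $\|\rho\|_{\ell^2(Z_h)}\le C\|\mathcal L_h\rho\|_{\ell^2(Z_h)}$. So $\rho\mapsto\mathcal L_h\rho|_{Z_h}$ is injective, and hence bijective. As $|Z_h|=O(h^{-2})$, we also obtain
$$\max|\rho|\le Ch^{-1}\max_{Z_h}|\mathcal L_h\rho|.\tag{10}$$

**Step 4: an exact solution.** We use the following standard fact [GT, Theorems 6.14 and 6.19]. On a bounded smooth domain, let a uniformly elliptic operator have no zeroth-order term, and let its coefficients and the data be smooth up to the boundary. Then the Dirichlet problem has a solution that is smooth up to the boundary.

Put $N=r+2$ and $\varphi_0=t_0$. For $i=1,\dots,N$ solve
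$$\mathcal L^{(0)}\varphi_i=-\sum_{l=1}^i\mathcal L^{(l)}\varphi_{i-l}\ \text{ in }G_2,\qquad \varphi_i=0\ \text{ on }\partial G_2.$$
By (9), $\Phi_h=\sum_{i=0}^Nh^i\varphi_i$ satisfies $\mathcal L_h\Phi_h=O(h^{r+3})$ on $G_1$. By Step 3 there is a function $\rho$, vanishing outside $Z_h$, with $\mathcal L_h\rho=-\mathcal L_h\Phi_h$ on $Z_h$. By (10), $\rho=O(h^{r+2})$.

Put $t^h=\Phi_h+\rho$ on the nodes of type $0$ in $G_2$. Then $K'_v(s^h;t^h)=0$ holds exactly for every $v\in Z_h$.

**Step 5: the other four nets.** Extend $(p^h,s^h,t^h)$ as in the proof of Theorem A(c), integrating along the edges of $\Gamma_1$ that lie in $G_1$. This is possible because a simple cycle in $G_1$ encloses only faces centred in $Z_h$.

Call a family of functions *tame with limit $\psi$* if it has the form $\Psi(x,h)+O(h^{r+1})$, with $\Psi$ smooth and $\Psi(x,0)=\psi(x)$. Such a family differs from $\psi$ by $O_r(h)$. Sums, products and shifts by lattice steps preserve tameness.

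On type $0$, the functions $p^h,s^h,t^h$ are tame with limits $p_0,s_0,t_0$. On type $1$ we have $p^h=\sigma_{-h}s_0$, and on type $2$ we have $p^h=\sigma_h\Phi_h+O(h^{r+1})$. These are tame with limits $p_1$ and $p_2$. Comparing (3) with (1), $t^h$ on type $1$ and $s^h$ on type $2$ are tame with limits $t_1$ and $s_2$.

It remains to treat the two integrated heights. Nodes $w$ and $w'=w+hd_j$ of type $1$ have the common successor $u=w+h\zeta^{j+1}$. By (3),
$$\frac{s^h_{w'}-s^h_w}h=\Big[p^h_u,\frac{p^h_{w'}-p^h_w}h\Big].$$
Since $p^h$ on type $1$ is exactly a smooth function of $(x,h)$, the right side is tame with limit $[p_2,\partial_{d_j}p_1]=\partial_{d_j}s_1$. So the first difference quotients of $s^h-s_1$ are $O_r(h)$.

Choose the integration constant so that $s^h=s_1$ at one node near $D$. Every node of type $1$ near $D$ is reached from it in $O(1/h)$ steps within $G_1$, and each step changes $s^h-s_1$ by $O(h^2)$. Hence $s^h-s_1=O_r(h)$. Finally, (3) gives $t^h-t_2=O_r(h)$ on type $2$. ∎

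## 5. Proof of Theorem C

The next lemma is the algebraic part of Darboux's theorem; compare [Se]. For pairs of vectors in $\mathbb R^3$, write $(f,g)\triangleright(f',g')$ if $g'=f+g\times f'$. On pairs with $f\cdot g\ne0$, define the involution
$$\iota(f,g)=-\frac{(g,f)}{f\cdot g}.$$

**Lemma 2.** *Let $Y_k=(f_k,g_k)$, $k=-1,0,1$, satisfy $f_k\cdot g_k\neq0$, $Y_{-1}\triangleright Y_0\triangleright Y_1$ and $g_{-1}\cdot f_1=-1$. Put $Y_{k+3}=\iota Y_k$. Then the sequence is $6$-periodic, and $Y_k\triangleright Y_{k+1}$ and $g_{k-1}\cdot f_{k+1}=-1$ for all $k$.*

*Proof.* Put $\lambda=f_{-1}\cdot g_{-1}$, so that $f_2=-g_{-1}/\lambda$ and $g_2=-f_{-1}/\lambda$. From $Y_{-1}\triangleright Y_0$ we get $g_0\cdot g_{-1}=\lambda$, and hence $g_0\cdot f_2=-1$. Moreover,
$$g_1\times g_{-1}=f_0\times g_{-1}+(g_0\times f_1)\times g_{-1}=(f_{-1}-g_0)+(\lambda f_1+g_0)=f_{-1}+\lambda f_1.$$
Dividing by $-\lambda$ gives $g_1\times f_2=g_2-f_1$, that is, $Y_1\triangleright Y_2$. So $(Y_0,Y_1,Y_2)$ satisfies the hypotheses again. Induction and $\iota^2=\mathrm{id}$ finish the proof. ∎

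**The discrete case.** We first find an $\mathbb R^2$-valued function $U$ on the nodes with
$$U_b-U_a=t_ap_b-s_bp_a\qquad(a\to b).\tag{11}$$
Around a triangle $u\to v\to w\to u$, the right sides add up by (3) to
$$[p_v,p_w]p_u+[p_w,p_u]p_v+[p_u,p_v]p_w.$$
This vanishes for any three vectors in the plane. So $U$ exists by simple connectivity.

Equations (3) and (11) are invariant under the scaling
$$(p,s,t,U)\mapsto(\varepsilon p,\varepsilon^2s,\varepsilon^2t,\varepsilon^3U).$$
Using the scaled data, define on the nodes of types $-1,0,1$ respectively
$$\begin{aligned}
f_{-1}&=(J(p+U),\ s-1),&\quad g_{-1}&=(p,\ 1+t),\\
f_0&=(p,\ 1+s),& g_0&=(J(p+U),\ t-1),\\
f_1&=\frac{(Jp,\ -1)}{1+s},& g_1&=\Big(\frac{p-U}{1+s},\ 1+t+\frac{[U,p]}{1+s}\Big).
\end{aligned}\tag{12}$$
On a compact part, $1+s\to1$ and $f_k\cdot g_k\to-1$ uniformly as $\varepsilon\to0$. So no denominator vanishes for small $\varepsilon$.

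We check the hypotheses of Lemma 2 on a triangle $u\to v\to w\to u$ with $v$ of type $0$. We use (3), (11) and the formula $(a,\alpha)\times(b,\beta)=(\alpha Jb-\beta Ja,[a,b])$. First,
$$g_{-1}(u)\times f_0(v)=\big(J(p_v-p_u+U_v-U_u),\ t_v-s_u\big)=g_0(v)-f_{-1}(u).\tag{13}$$
Second,
$$g_{-1}(u)\cdot(Jp_w,-1)=[p_w,p_u]-1-t_u=-(1+s_w).$$
Third, (11) gives $p_v+U_v=(1+s_w)p_v-t_vp_w+U_w$, and therefore
$$\begin{aligned}
g_0(v)\times(Jp_w,-1)&=\big((1-t_v)p_w-p_v-U_v,\ [p_v+U_v,p_w]\big)\\
&=\big(p_w-U_w-(1+s_w)p_v,\ (1+s_w)(t_w-s_v)+[U_w,p_w]\big)\\
&=(1+s_w)\big(g_1(w)-f_0(v)\big).
\end{aligned}$$
Every edge of $\Delta$ lies in a triangle. So Lemma 2 extends (12) to a Euclidean wreath, which is rational in $\varepsilon$.

Now let $p,s,t$ denote the unscaled data again. For $k=-1,0,1$, formula (5) is read off from (12). Put $\eta=(-1)^k$. Up to $O(\varepsilon^4)$, the vertical components of $f_k$ and $g_k$ are $\eta+\varepsilon^2s$ and $-\eta+\varepsilon^2t$. Their horizontal components have scalar product $O(\varepsilon^4)$, because $p\cdot Jp=0$. Hence
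$$\mu:=-\frac1{f_k\cdot g_k}=1+\eta\varepsilon^2(t-s)+O(\varepsilon^4).$$
So $f_{k+3}=\mu g_k$ has vertical component $-\eta+\varepsilon^2s+O(\varepsilon^4)$, and $g_{k+3}=\mu f_k$ has vertical component $\eta+\varepsilon^2t+O(\varepsilon^4)$. Multiplication by $\mu$ changes the horizontal components by $O(\varepsilon^3)$. This is (5) for $k+3$.

**The smooth case.** The form $T_2\times dS_0$ is closed. Indeed, by (1) the derivatives of $T_2$ and $S_0$ are all parallel to the plane of slope $p_1$. So the vector $\partial_1T_2\times\partial_2S_0-\partial_2T_2\times\partial_1S_0$ is normal to this non-vertical plane. Its vertical component is $m(p_2,p_0)=0$, so it vanishes.

The vertical component of $T_2\times dS_0$ is $dt_0$. We can therefore choose $U_0$ with
$$(J\,dU_0,dt_0)=T_2\times dS_0,\qquad\text{that is,}\qquad dU_0=t_2\,dp_0-p_2\,ds_0.\tag{14}$$
Define $U_2$ and $U_1$ pointwise by (11). The algebra above then applies unchanged and gives (4) and (5). It remains to prove the differential relations. We show by induction that
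$$dg_k=g_{k-1}\times df_k,\qquad f_{k+1}\cdot df_k=0,\qquad f_{k+1}\cdot dg_{k-1}=0.\tag{15}$$
For $k=0$ this follows from (1), (12) and (14).

Assume (15) for $k$. Together with $g_{k-1}\cdot f_{k+1}=-1$, it gives $f_{k+1}\times dg_k=df_k$. Differentiating the first equation of (4) now yields $dg_{k+1}=g_k\times df_{k+1}$. Next, $f_{k+2}$ is a multiple of $g_{k-1}$, and
$$g_{k-1}\cdot df_{k+1}=-f_{k+1}\cdot dg_{k-1}=0,\qquad g_{k-1}\cdot dg_k=0.$$
This proves (15) for $k+1$. ∎

## 6. A Euclidean consequence

**Corollary D.** *Let $\Omega$ be a simply connected domain, and let $f\colon\Omega\to\mathbb R^3$ be a smooth immersion with nonvanishing Gaussian curvature and no vertical tangent planes. Let $g$ be a smooth Euclidean infinitesimal isometry of $f$, so that $dg=y\times df$. If the curvature is negative, assume that the rotation field $y$ is an immersion.*

*Then for every compact $D\subset\Omega$, every $r\geq1$ and all small $h$, there are maps*
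$$f^h=f+O_r(h),\qquad g^h=g+O_r(h)$$
*on the nodes of type $0$ in $D$, such that $g^h$ is an exact infinitesimal isometry of the triangle mesh $f^h$. If the denominators in Darboux's construction for $(f,g)$ do not vanish on $D$, then $(f^h,g^h)$ belongs to a Euclidean wreath whose twelve triangle meshes differ from Darboux's twelve surfaces by $O_r(h)$.*

*Proof.* Since $y\times df$ is closed, $\partial_1y\times\partial_2f=\partial_2y\times\partial_1f$. Taking scalar products with $\partial_1f$ and $\partial_2f$ shows that $dy$ is tangent to $f$.

Write $f=(p_0,1+s_0)$ and $y=(p_2,1+t_2)$, and let $t_0-1$ be the vertical component of $g$. Let $p_1$ be the slope of the tangent plane of $f$. Then
$$ds_0=[p_1,dp_0],\qquad dt_2=[p_1,dp_2],\qquad dt_0=[p_2,dp_0].$$
Defining $t_1,s_1,s_2$ by the first equation of (1) gives a smooth wreath. If the curvature is negative, the hypotheses make this wreath regular. If it is positive, (8) holds. For a suitable constant in $U_0$, formula (12) with $\varepsilon=1$ gives $f_0=f$, $g_0=g$ and $g_{-1}=y$.

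Apply Theorem B, with $r+1$ in place of $r$, on a closed disc containing $D$ in its interior. Define $U^h$ by (11). Along an edge $vv'$ of a black triangle $u$ of $M_0$,
$$U^h_{v'}-U^h_v=t^h_u(p^h_{v'}-p^h_v)-p^h_u(s^h_{v'}-s^h_v).$$
Compare this with (14) and sum along paths, as in Step 5. For a suitable constant we get $U^h-U_0=O_r(h)$ on type $0$. Equation (11) gives the corresponding estimate on the other types.

Let $(f^h,g^h)$ be the pair $(f_0,g_0)$ of (12) for these discrete data. It has the stated accuracy. By (13), $g^h$ moves every black triangle rigidly, so it preserves every edge length to first order. The remaining members are the same rational functions of $(p,s,t,U)$ in the smooth and discrete cases. They therefore converge at the same rate when the denominators do not vanish. ∎

## References

[Da] G. Darboux, *Leçons sur la théorie générale des surfaces*, vol. IV, Gauthier-Villars, 1896.

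[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[JRT] F. Jauberteau, Y. Rollin and S. Tapie, *Discrete geometry and isotropic surfaces*, arXiv:1802.08712.

[MP] C. Müller and H. Pottmann, *Isometric surfaces in isotropic 3-space*, arXiv:2504.11351.

[PPS] O. Pirahmad, H. Pottmann and M. Skopenkov, *Flexible polyhedral nets in isotropic geometry*, arXiv:2504.15060.

[Sa] R. Sauer, *Differenzengeometrie*, Springer, 1970.

[Se] B. Sévennec, *Les douze surfaces de Darboux et la trialité*, arXiv:1709.01383.

[St] G. Strang, *Accurate partial difference methods II. Non-linear problems*, Numer. Math. 6 (1964), 37–46.

[Tu] W. T. Tutte, *Duality and trinity*, in: Infinite and Finite Sets, Colloq. Math. Soc. János Bolyai 10, North-Holland, 1975.

[Zi] D.-M. Zierau, *Properties and discretization of the twelve surfaces of Darboux*, dissertation, TU Wien, 2025, doi:10.34726/hss.2025.116860.
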